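\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\He}{He}

\begin{document}

\title{\large CERTIFYING INFERENCE METHODS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simulation gives a lower bound on the size of a test. We show that, for robust and cluster-robust $t$-tests, the simplest simulation also gives an upper bound. Let $\Delta$ be the excess rejection rate when the outcome is replaced by iid normals. For the heteroskedasticity-robust test, the worst-case size distortion over a nonparametric family of heteroskedastic and non-normal errors lies between $\Delta$ and $C\Delta$. The constant depends on the level and on the family, but not on the sample size, the number of regressors, or the design. The same holds for cluster-robust tests in balanced difference-in-differences. In arbitrary clustered designs the upper bound is $C\sqrt{\Delta}$, this exponent is sharp, and an explicit leverage measure gives the exact order of the worst-case distortion. We also show that two statistics from the same simulation certify any $t$-test with a nonnegative quadratic variance estimator. Finally, when the null is imposed, a single assessment at a level above $31.73\ldots\%$ certifies every level, and this threshold is sharp.
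\end{abstract}

\section{Introduction}

A reported $p$-value is useful only if the test behind it rejects true hypotheses about as often as it claims to. Robust and cluster-robust $t$-tests can miss this target widely in designs that are common in applied work (Young, 2019). Ferman (2025) recommends a cheap check: keep the regressors, replace the outcome with iid standard normals, and record how often the test rejects.\footnote{Related diagnostics include placebo regressions (Bertrand et al., 2004), the effective number of clusters (Carter et al., 2017), and measures of leverage (MacKinnon et al., 2023). Ferman (2026) studies simulations that hold outcomes fixed. Section \ref{sec:comparison} compares our results with existing theory.} A high rate shows that the test is unreliable. A rate close to the nominal level appears to show much less, because actual errors are heteroskedastic, skewed and dependent. The simulation bounds the size of the test from below, while the researcher needs a bound from above.

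We prove that this same simulation provides the bound from above. In Section \ref{sec:model}, we show that its excess rejection rate is within a constant factor of the \emph{worst-case} size distortion of the heteroskedasticity-robust test. The worst case is taken over all errors with bounded heteroskedasticity, bounded kurtosis and a continuous component. The result holds at every sample size and for every design matrix. For cluster-robust tests, we find the exact order of the worst-case distortion in every design and the best power of the excess rejection rate that bounds it. In particular, along any sequence of designs, passing the iid normal assessment is necessary and sufficient for uniform validity over this family.

In Section \ref{sec:general}, we consider any nonnegative quadratic variance estimator, including incorrect ones. The rejection rate is then not enough, but two other statistics from the same draws are. This result also covers design-based assessments of null-imposed tests in shift-share designs.

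In Section \ref{sec:alpha}, we ask which significance level to assess when the null is imposed. Ferman (2025) finds that such tests may under-reject at one level and over-reject at another. We show that one assessment at the 50\% level controls all levels. Section \ref{sec:conclusion} gives recommendations and states the limits of the results. All proofs are in the Appendix.

\section{Robust and Cluster-Robust Tests: Model-Based Assessments}\label{sec:model}

\subsection{Setting}

Consider the regression $Y=X\beta+\epsilon$, where $X$ is a fixed matrix with $n$ rows and full column rank. The observations are partitioned into clusters $g=1,\dots,G$, and subscripts $g$ and $gh$ denote the corresponding blocks of vectors and matrices. We test $H_0:r'\beta=0$ for a vector $r\neq0$. A \emph{design} consists of $X$, $r$ and the partition. We impose no other restriction on it.

Let $H=X(X'X)^{-1}X'$, and let $a$ be the unit vector in the direction of $X(X'X)^{-1}r$. Under the null, the OLS estimator $r'\hat\beta$ is proportional to $a'\epsilon$. The cluster-robust test rejects when
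\begin{equation}\label{eq:test}
(a'\epsilon)^2>c^2\,\widehat V,\qquad \widehat V=\sum_g(a_g'\hat\epsilon_g)^2,\qquad \hat\epsilon=(I-H)\epsilon,
\end{equation}
where $c$ is the two-sided normal critical value for a level $\alpha\in(0,1)$. With singleton clusters, this is the heteroskedasticity-robust test. We write $\phi$ for the standard normal density and $\Psi(x)=\Prob(\chi_1^2>x)$, so that $\Psi(c^2)=\alpha$.

Let $\Gamma(F)$ be the rejection probability under the null when the errors have distribution $F$, and let $\Phi$ denote $N(0,I)$. The excess rejection rate in the iid normal assessment and the worst-case distortion over a family $\F$ are
\[
\Delta=\Gamma(\Phi)-\alpha,\qquad D(\F)=\sup_{F\in\F}|\Gamma(F)-\alpha|.
\]

Fix $\kappa>1$, $K\ge3$ and $\tau\in(0,1/3]$. We write $\epsilon_g=L_g\xi_g$, where the $L_g$ are nonrandom matrices and the $\xi_g$ are independent vectors with mean zero and identity covariance. Let $\Sigma$ be the covariance matrix of $\epsilon$. From now on, $\F$ is the family of all such distributions that satisfy (A1) and (A2), and $\F_s$ is the subfamily that also satisfies (A3).
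\begin{itemize}
\item[(A1)] $v=a'\Sigma a$ is positive, and the largest eigenvalue of $\Sigma$ is at most $\kappa v$.
\item[(A2)] $\E(u'\xi_g)^4\le K$ for all $g$ and all unit vectors $u$.
\item[(A3)] For all $g$ and all unit vectors $u$, the law of $\xi_g$ dominates $\tau^2$ times the law of $R+Uu$, where $U$ is uniform on $[0,\tau]$ and $R$ is some random vector independent of $U$.
\end{itemize}
These conditions allow the errors to have different distributions in different clusters, and they require no model for dependence within clusters. For a scalar $\xi_g$, (A3) holds if its law has a continuous component with density at least $\tau$ on an interval of length $\tau$. Atoms are allowed. For a vector, (A3) holds if $\xi_g$ contains an independent additive $N(0,9\tau^2I)$ noise. Every centered normal distribution with independent clusters that satisfies (A1) belongs to $\F_s$.

\subsection{What the iid normal assessment certifies}

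Two measures of leverage appear in the results:
\[
\ell=\sum_g a_g'H_{gg}a_g,\qquad \Lambda=\sum_g|a_g|\,|H_{gg}a_g|.
\]
Since $H\succeq aa'$ and $H_{gg}^2\preceq H_{gg}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:order}
\sum_g|a_g|^4\le\ell\le\Lambda\le\sqrt\ell\le1 .
\end{equation}
We call a design \emph{aligned} if $H_{gg}a_g$ is a multiple of $a_g$ for all $g$, so that $\Lambda=\ell$. Every design with singleton clusters is aligned. So is every design whose regressors are constant within clusters.

\begin{proposition}\label{prop:main}
There is a constant $C$, depending only on $(\alpha,\kappa,K,\tau)$, such that the following statements hold for every design.
\begin{itemize}
\item[(i)] $c\phi(c)\,\ell\le\Delta\le C\ell$.
\item[(ii)] $\Lambda/C\le D(\F_s)\le C\Lambda$.
\item[(iii)] If the design is aligned, then $\Delta\le D(\F_s)\le C\Delta$.
\item[(iv)] $\Delta\le D(\F)\le C\sqrt\Delta$.
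\end{itemize}
The exponent $1/2$ in (iv) cannot be increased, even if the errors are restricted to be normal.
\end{proposition}
\begin{proof}See Appendix \ref{app:main}.\end{proof}

Part (iv) implies that, along any sequence of designs, $D(\F)\to0$ if and only if $\Gamma(\Phi)\to\alpha$. Part (iii) is stronger. For heteroskedasticity-robust tests, no search over $\F_s$ can uncover a distortion of larger order than the one shown by iid normals.

The intuition has two steps. Under $\Phi$, the variance estimator is biased downward by exactly $\ell$, and its noise can only raise the rejection rate. Nothing cancels, so a small $\Delta$ forces a small $\ell$. In turn, $\ell$ controls the bias under other covariance matrices, the noise in $\widehat V$, and the effects of skewness and kurtosis. The main difficulty is that $\widehat V$ may fluctuate on the scale $\sqrt\ell$. Parts (ii) and (iii) require showing that all effects of this noise of order $\sqrt\ell$ cancel, uniformly over designs and with only four moments.

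We do not compute $C$. The next result gives an explicit multiplier when $\Delta$ is small. Let $Z_g=a_g'\epsilon_g/\sqrt v$, let $k_3$ and $k_4$ be the third and fourth cumulants of $\sum_gZ_g$, and define
\[
m=\E\widehat V/v,\qquad q=\sum_g(\E Z_g^2)^2,\qquad \vartheta=v^{-2}\sum_g\big(a_g'[(I-H)\Sigma a]_g\big)^2 .
\]

\begin{proposition}\label{prop:expansion}
Consider any sequence of designs with $\Delta\to0$, and any $F\in\F_s$ for each design, with $\E|u'\xi_g|^5$ uniformly bounded over unit vectors $u$. Then
\begin{multline}\label{eq:expansion}
\Gamma(F)=\Psi(c^2m)+c\phi(c)\Big[\frac{c^2+1}{2}\,q-(c^2-1)\,\vartheta\\
-\frac{c^2-3}{6}\,k_4+\frac{c^4+2c^2-3}{9}\,k_3^2\Big]+o(\Delta).
\end{multline}
If the clusters are singletons, $\alpha=0.05$, and each error has absolute skewness at most $S$, then
\begin{equation}\label{eq:multiplier}
\Gamma(F)-\alpha\le\Big(\max\{2\kappa,\ 0.6\kappa+(0.8+0.64S^2)\kappa^2\}+o(1)\Big)\Delta .
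\end{equation}
\end{proposition}
\begin{proof}See Appendix \ref{app:expansion}.\end{proof}

For example, the multiplier in (\ref{eq:multiplier}) is below 7 when $\kappa=2$ and $S=1$.

\begin{remark}
The assessment should use the uncorrected test (\ref{eq:test}), because a degrees-of-freedom correction can offset the bias that the assessment measures. The resulting upper bound on size also applies to any test with larger standard errors or critical values.
\end{remark}

\begin{remark}
Restrictions such as (A1) and (A2) are needed. For tails, see Bahadur and Savage (1956). For variances, let $n-1$ observations share an intercept, give the last observation its own dummy, and take a contrast with $a_n=\eta\ne0$. Then $\ell=\eta^2+(1-\eta^2)/(n-1)$ can be arbitrarily small. However, the last residual is always zero, so the rejection probability tends to one as the variance of a normal $\epsilon_n$ grows.
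\end{remark}

\subsection{The bounds in two scenarios}\label{sec:scenarios}

\textbf{Balanced difference-in-differences:} consider a balanced panel of $N$ states, with one treatment variable, state and time fixed effects, and clustering by state. Each $a_g$ sums to zero, so $H_{gg}a_g=(1/N+|a_g|^2)a_g$. The design is therefore aligned for any treatment timing. A simulation with no serial correlation gives the order of the worst-case distortion over the serially correlated errors in $\F_s$.

With $N_1$ treated states, $N_0$ controls and a common treatment date,
\[
\ell=\Lambda=\frac1N\Big(\frac{N_0}{N_1}+\frac{N_1}{N_0}\Big).
\]
For $(N_1,N_0)=(20,180)$, the terms of order $\ell$ in (\ref{eq:expansion}) give $\Gamma(\Phi)\approx6.6\%$. Ferman (2025) reports a simulated rate of 7\%.

\medskip
\textbf{A design in which the square root is needed:} consider an even number $G$ of clusters, each with two observations, and arrange the clusters in pairs. For each pair, include a dummy that equals one on the second observation of both clusters. The regressor of interest is $(1,G^{-1/2})'$ in one cluster of each pair and $(1,-G^{-1/2})'$ in the other. It is orthogonal to the dummies, so $H_{gg}=\mathrm{diag}(0,1/2)+a_ga_g'$. It follows that
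\[
\ell=\frac1{2(G+1)}+\frac1G,\qquad \Lambda\ge\frac1{2\sqrt{G+1}} .
\]
Here $\Delta$ is of order $1/G$, while the worst-case distortion is of order $G^{-1/2}$.

\subsection{Comparison with existing results}\label{sec:comparison}

The link between leverage and the bias of robust variance estimators goes back to Chesher and Jewitt (1987). The effect of their noise under normality is studied by Kauermann and Carroll (2001) and Bell and McCaffrey (2002). The lower bound in Proposition \ref{prop:main}(i) combines these known facts with Jensen's inequality. Sufficient conditions for first-order validity are given by Carter et al.\ (2017), Cattaneo et al.\ (2018), and Djogbenou et al.\ (2019). The qualitative statement that small leverage implies validity is close to theirs. P\"otscher and Preinerstorfer (2025) allow unrestricted variances and obtain size-controlling critical values by numerical maximization in a Gaussian model.

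Closest to our upper bounds are the second-order expansions of Rothenberg (1988), Djogbenou et al.\ (2019), and Gafarov and Ura (2026). These hold the number of regressors fixed and restrict the design so that the leading error is of order $1/G$. For example, the sufficient conditions of Gafarov and Ura include uniformly bounded matrices $X_g'X_g$ and moments of all orders. Proposition \ref{prop:main}(ii) uses four moments, places no restriction on the design, and has a matching lower bound. For a sample mean, (\ref{eq:expansion}) reduces to the classical expansion for Student's statistic (Hall, 1987).

That the normal case alone can decide all other cases has a precedent in Nourdin et al.\ (2010), who prove such a result for central limit theorems for multilinear forms. Here it follows from a single rejection probability.

\section{Other Standard Errors and Design-Based Assessments}\label{sec:general}

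\subsection{Setting}

The rejection rate under $\Phi$ cannot certify every method. As Ferman (2025) points out, standard errors that ignore serial correlation may pass this assessment. We now show that the simulated draws contain the information needed to detect such failures.

Consider any test of the form
\begin{equation}\label{eq:quadratic}
\mathcal R(\epsilon)=\one\{(a'\epsilon)^2>\epsilon'B_0\epsilon\},
\end{equation}
where $a$ is a unit vector and $B_0$ is positive semidefinite and includes the critical value. This covers classical, robust, cluster-robust, jackknife and Newey--West standard errors, with any correction or critical value that depends only on the design. The partition that defines $\F$ is chosen by the researcher. It need not be the one used by the test.

Let $\mathcal R_F^*(\epsilon)=\one\{(a'\epsilon)^2>c^2v\}$ be the infeasible test that uses the true standard error. In a simulation this standard error is known, so we can compute
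\[
\rho=\Prob_\Phi(\mathcal R\ne\mathcal R_\Phi^*),\qquad
\zeta=\sum_g\big\|\E_\Phi[\mathcal R(\epsilon)(\epsilon_g\epsilon_g'-I)]\big\|_* ,
\]
where $\|\cdot\|_*$ is the sum of the singular values. The first statistic is the rate of disagreement with the infeasible test. The second is twice the largest derivative of $\Gamma(N(0,I+tS))$ at $t=0$, over symmetric block-diagonal matrices $S$ with operator norm at most one. Both use only $a$, the draws, and the decisions of the test.\footnote{With $N_{\rm sim}$ draws and cluster sizes $n_g$, the sample analog of $\zeta$ has mean absolute error at most $(2/N_{\rm sim})^{1/2}\sum_gn_g^{3/2}$, by Cauchy--Schwarz. It can therefore need many more draws than a rejection rate.}

\subsection{An assessment based on two statistics}

\begin{proposition}\label{prop:general}
There is a constant $C$, depending only on $(\alpha,\kappa,K)$, such that every test of the form (\ref{eq:quadratic}) satisfies, for every partition,
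\[
\frac{\rho+\zeta}{C}\le\sup_{F\in\F}\Prob_F(\mathcal R\ne\mathcal R_F^*)\le C(\rho+\zeta)
\qquad\text{and}\qquad D(\F)\le C(\rho+\zeta).
\]
\end{proposition}
\begin{proof}See Appendix \ref{app:general}.\end{proof}

Suppose that a test mimics the infeasible test under iid normals and is insensitive to infinitesimal changes in the covariance matrix. Then it is also robust to all the changes allowed by (A1), and to non-normality. Conversely, if serial correlation within clusters distorts the test, then $\rho+\zeta$ cannot be small, although the simulated errors are serially independent. A large $\rho+\zeta$ need not imply over-rejection, since it may reflect a valid test with low power.

\subsection{Shift-share designs}

Let $x=\Omega\mathcal X$ be a shift-share regressor, with fixed shares $\Omega$ and mean-zero shocks $\mathcal X$. Assume constant effects, and condition on the controls and potential outcomes. Under the null of no effect, the residual $e$ from a regression of the outcome on the controls is fixed, and the numerator $e'\Omega\mathcal X$ is linear in the shocks. With the null imposed, both the cluster-robust variance estimator and that of Ad\~ao et al.\ (2019) are sums of squares of linear functions of the shocks.

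Both tests thus have the form (\ref{eq:quadratic}), with $\mathcal X$ in place of $\epsilon$ and $a$ proportional to $\Omega'e\neq0$. By Proposition \ref{prop:general}, a simulation with iid normal shocks bounds their size under every shock distribution in $\F$. This is a statement about the null. When the effect is not zero, the simulation can raise false alarms, as Ferman (2025) shows.

\section{Which Level Should Be Assessed When the Null Is Imposed?}\label{sec:alpha}

Return to the test (\ref{eq:test}), and replace $\hat\epsilon$ with the restricted residuals $(I-H+aa')\epsilon$. Let $\Gamma^0_\alpha$ and $D^0_\alpha$ be the resulting rejection probability and worst-case distortion at level $\alpha$.

Conventional levels can now mislead. Consider a test of a mean with five observations. Under normality, the statistic is distributed as $\sqrt5$ times a variable with density $\frac34(1-x^2)$ on $[-1,1]$. The rejection rates at the 1\%, 5\% and 10\% levels are 0\%, 2.2\% and 9.6\%, so the test looks conservative at all three. Now let the errors equal $2$ with probability $1/5$ and $-1/2$ otherwise. Their kurtosis is only $3.25$, but the 5\% test rejects with probability at least $(4/5)^5>32\%$.

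The next result shows that the assessment never looks conservative at levels above $\alpha_*=\Psi(1)=0.3173\ldots$, and that it then measures $\ell$.

\begin{proposition}\label{prop:null}
There is a constant $C$, depending only on $(\alpha,\kappa,K,\tau)$, such that the following statements hold.
\begin{itemize}
\item[(i)] If $\alpha>\alpha_*$, then $\Gamma^0_\alpha(\Phi)-\alpha\ge\frac13c(1-c^2)\phi(c)\,\ell$ for every design.
\item[(ii)] For every $\alpha$ and every design, $|\Gamma^0_\alpha(\Phi)-\alpha|\le C\ell$, $D^0_\alpha(\F_s)\le C\Lambda$, and $D^0_\alpha(\F)\le C\sqrt\ell$.
\item[(iii)] If $\alpha<\alpha_*$, there is a design with singleton clusters in which $\Gamma^0_\alpha(\Phi)=\alpha$ and $D^0_\alpha(\F_s)>0$.
\end{itemize}
\end{proposition}
\begin{proof}See Appendix \ref{app:null}.\end{proof}

Let $\Delta^0=\Gamma^0_{1/2}(\Phi)-1/2$. Part (i) gives $\ell\le26\Delta^0$. By part (ii), at any level $\alpha$, we have $D^0_\alpha(\F_s)\le C\Delta^0$ in aligned designs and $D_\alpha^0(\F)\le C\sqrt{\Delta^0}$ in all designs. By part (iii), no such bounds hold for a single assessment at a level below $\alpha_*$. In the example with five observations, the 50\% assessment is 56.1\%.

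\section{Concluding Remarks/Recommendations}\label{sec:conclusion}

The iid normal assessment was proposed as a minimal check. For robust and cluster-robust $t$-tests, we have shown that it also bounds the worst-case size over a large family of error distributions. It does not use the outcome, so these bounds remain valid when researchers proceed only after a favorable assessment.

We recommend running it on the uncorrected test, and at the 50\% level if the null is imposed. The excess rejection rate should be read as an order of magnitude, since the actual distortion may be several times larger. In clustered designs that are not aligned, researchers should also report $\Lambda$. For other quadratic variance estimators, $\rho$ and $\zeta$ should replace the rejection rate.

The results have limits. The finite-sample constants are not explicit. The bounds take as given independence across clusters and the values of $\kappa$, $K$ and $\tau$, which a simulation that ignores the outcome cannot verify. Finally, they concern two-sided tests of one linear restriction, and do not cover joint tests, bootstrap critical values or nonlinear estimators.

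\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ad\~ao, R., Koles\'ar, M., and Morales, E. (2019). Shift-share designs: Theory and inference. \emph{Quarterly Journal of Economics}, 134.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Annals of Mathematical Statistics}, 27.

Bally, V. and Caramellino, L. (2016). Asymptotic development for the CLT in total variation distance. \emph{Bernoulli}, 22.

Bell, R. M. and McCaffrey, D. F. (2002). Bias reduction in standard errors for linear regression with multi-stage samples. \emph{Survey Methodology}, 28.

Bertrand, M., Duflo, E., and Mullainathan, S. (2004). How much should we trust differences-in-differences estimates? \emph{Quarterly Journal of Economics}, 119.

Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Mathematical Research Letters}, 8.

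Carter, A. V., Schnepel, K. T., and Steigerwald, D. G. (2017). Asymptotic behavior of a $t$-test robust to cluster heterogeneity. \emph{Review of Economics and Statistics}, 99.

Cattaneo, M. D., Jansson, M., and Newey, W. K. (2018). Inference in linear regression models with many covariates and heteroscedasticity. \emph{Journal of the American Statistical Association}, 113.

Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli}, 13.

Djogbenou, A. A., MacKinnon, J. G., and Nielsen, M. \O. (2019). Asymptotic theory and wild bootstrap inference with clustered errors. \emph{Journal of Econometrics}, 212.

Ferman, B. (2025). Assessing inference methods. arXiv:1912.08772 (first version 2019).

Ferman, B. (2026). On the use of design-based simulations. arXiv:2603.11381.

Gafarov, B. and Ura, T. (2026). Refined cluster robust inference. arXiv:2603.24786.

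Hall, P. (1987). Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. \emph{Annals of Probability}, 15.

Kauermann, G. and Carroll, R. J. (2001). A note on the efficiency of sandwich covariance matrix estimation. \emph{Journal of the American Statistical Association}, 96.

MacKinnon, J. G., Nielsen, M. \O., and Webb, M. D. (2023). Cluster-robust inference: A guide to empirical practice. \emph{Journal of Econometrics}, 232.

Nourdin, I., Peccati, G., and Reinert, G. (2010). Invariance principles for homogeneous sums: Universality of Gaussian Wiener chaos. \emph{Annals of Probability}, 38.

P\"otscher, B. M. and Preinerstorfer, D. (2025). Valid heteroskedasticity robust testing. \emph{Econometric Theory}, 41.

Rothenberg, T. J. (1988). Approximate power functions for some robust tests of regression coefficients. \emph{Econometrica}, 56.

Young, A. (2019). Channeling Fisher: Randomization tests and the statistical insignificance of seemingly significant experimental results. \emph{Quarterly Journal of Economics}, 134.
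\par}

\appendix
\section{Appendix}

\subsection{Notation and a first-order bound}

The constants in $C$ and $O(\cdot)$ depend only on $(\alpha,\kappa,K,\tau)$, and on $\tau$ only where (A3) is used. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. For random variables, $\|\cdot\|_r$ is the $L^r$ norm. We also use the matrix norm
\[
[B]=\Big(\|B\|_F^2+\sum_g\|B_{gg}\|_*^2\Big)^{1/2}.
\]
Let $\xi$ stack vectors $\xi_g$ that satisfy (A2). Given a unit vector $w$ and a symmetric matrix $B$, write
\[
Z_g=w_g'\xi_g,\qquad Z=w'\xi,\qquad Q_g=\xi_g'B_{gg}\xi_g-\tr B_{gg},\qquad W=\xi'B\xi-\tr B,
\]
and let $\delta$ be any number with $\delta\ge\sum_g|w_g|^4+[B]^2$. Then $\max_g|w_g|\le\delta^{1/4}$ and $\sum_g|w_g|^3\le\sqrt\delta$. Moreover,
\begin{equation}\label{eq:moments}
\|u'\xi\|_4\le C|u|,\quad \big\||B\xi|\big\|_4\le C\|B\|_F,\quad \|Q_g\|_2\le C\|B_{gg}\|_*,\quad \|W\|_2\le C[B].
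\end{equation}
The first bound follows by expanding the fourth power. The second and third follow from the spectral decomposition and Minkowski's inequality. The last holds because the terms of $W=\sum_gQ_g+2\sum_{g<h}\xi_g'B_{gh}\xi_h$ are uncorrelated.

We use two published results.
\begin{itemize}
\item[(R1)] (Chen and Shao, 2007, Theorem 2.1.) Let $\Theta$ be a function of $\xi$, and let each $\Theta_g$ be a function of $(\xi_h)_{h\ne g}$. The Kolmogorov distance between the law of $Z+\Theta$ and $N(0,1)$ is at most $6.1\sum_g\E|Z_g|^3+\E|Z\Theta|+\sum_g\E|Z_g(\Theta-\Theta_g)|$.
\item[(R2)] (Carbery and Wright, 2001.) For each $r\geq 2$ there is a $C_r$ such that $\|P\|_r\le C_r\|P\|_2$ for every polynomial $P$ of degree at most two in a log-concave random vector of any dimension.
\end{itemize}

\begin{lemma}\label{lem:first}
We have $|\Prob(Z^2>c^2)-\alpha|\le C\sqrt\delta$ and
\[
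\Prob\big(\one\{Z^2>\xi'B\xi\}\ne\one\{Z^2>c^2\}\big)\le C\big(|\tr B-c^2|+\sqrt\delta\big).
\]
\end{lemma}
\begin{proof}
The first claim is (R1) with $\Theta=0$. For the second, let $\Theta=|\xi'B\xi-c^2|/c$. If the indicators differ, then $\big||Z|-c\big|\le\Theta$. Define $\Theta_g$ by replacing $\xi'B\xi$ with its expectation given $(\xi_h)_{h\ne g}$. By (\ref{eq:moments}),
\[
\|\Theta\|_2\le C(|\tr B-c^2|+\sqrt\delta),\qquad
\|\Theta-\Theta_g\|_2^2\le C\Big(\|B_{gg}\|_*^2+\sum_{h\ne g}\|B_{gh}\|_F^2\Big).
\]
Hence $\sum_g|w_g|\,\|\Theta-\Theta_g\|_2\le C\sqrt\delta$. Now apply (R1) to both terms of
\[
\Prob(|Z-z|\le\Theta)=\Prob(Z-\Theta\le z)-\Prob(Z+\Theta<z)
\]
for $z=\pm c$.
\end{proof}

\subsection{A second-order bound}

\begin{lemma}\label{lem:second}
Suppose that (A3) also holds and that $s^2=\tr B\in[c^2/2,2c^2]$, with $s>0$. Then
\[
|\Prob(Z^2>\xi'B\xi)-\Psi(s^2)|\le C(\delta+|w'Bw|).
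\]
\end{lemma}

The proof isolates a smooth component of the errors and integrates by parts, a technique used, for example, by Bally and Caramellino (2016). We condition on everything except one direction of this component, so that the acceptance region becomes an interval.

\medskip
\begin{proof}
We may assume $\delta\le1$.

\textbf{Step 1: a smooth component.} Let $p(x)\propto x^{10}(\tau-x)^{10}$ be a density on $[0,\tau]$. It is log-concave, nine times continuously differentiable on $\mathbb R$, and bounded by $4/\tau$. Let $u_g=w_g/|w_g|$, or any unit vector if $w_g=0$. By (A3), we can represent
\[
\xi_g=R_g+\iota_gU_gu_g ,
\]
where $\iota_g$ is Bernoulli with mean $p_0=\tau^2/4$, $U_g$ has density $p$ and is independent of $(\iota_g,R_g)$, and the triples are independent across $g$. Let $\mathcal G$ be generated by all $(\iota_g,R_g)$. Put $\sigma^2=\sum_g\iota_g|w_g|^2$ and $\mathcal E=\{\sigma^2\ge p_0/2\}$. Hoeffding's inequality gives
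\begin{equation}\label{eq:hoeffding}
\Prob(\mathcal E^c)\le\exp(-p_0^2/(2\delta)).
\end{equation}

On $\mathcal E$, define $e_g=\iota_g|w_g|/\sigma^2$ and $y_g=\iota_gw_g/\sigma^2$. Then $|e|^2=|y|^2=\sigma^{-2}\le C$. Moving $U=(U_g)_g$ by $ze$ moves $\xi$ by $zy$ and $Z$ by $z$. Let $\mathbf p$ be the product density of $U$, and let $S_j=(\partial_e^j\mathbf p/\mathbf p)(U)$, where $\partial_e$ is the derivative along $e$. We claim that
\begin{equation}\label{eq:scores}
\E[S_j^2\mid\mathcal G]\le C\quad\text{on }\mathcal E,\qquad j=0,\dots,5 .
\end{equation}
For $1\le k\le5$, the variable $(p^{(k)}/p)(U_g)$ has mean zero and finite variance. Expand $S_j$ by the Leibniz rule, and group the terms by the set $\mathcal I$ of coordinates that are differentiated. Different groups are orthogonal. Each group has a bounded number of terms, so its second moment is at most $C\prod_{g\in\mathcal I}e_g^2$. The sum over $\mathcal I$ is at most $C\exp(|e|^2)$, which proves (\ref{eq:scores}).

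\textbf{Step 2: conditioning on a line.} We continue to work on $\mathcal E$. Let $\mathcal H$ be generated by $\mathcal G$ and $U^0=U-Ze$. Given $\mathcal H$, the variable $Z$ has a compactly supported density $f(z)\propto\mathbf p(U^0+ze)$. For $1\le j\le 5$,
\begin{equation}\label{eq:density}
\sup_z|f^{(j-1)}(z)|\le\int|f^{(j)}|=\E[\,|S_j|\mid\mathcal H].
\end{equation}
The vector $\xi^0=\xi-Zy$ is $\mathcal H$-measurable. So is the quadratic function
\[
\mathcal W(z)=(\xi^0+zy)'B(\xi^0+zy)-s^2,
\]
which satisfies $\mathcal W(Z)=W$, $\mathcal W'(Z)=2y'B\xi$ and $\mathcal W''=2y'By$. Define
\[
\omega=\sum_{j=0}^2|\mathcal W^{(j)}(0)|,\qquad
\varpi^2=\sum_{j=0}^2\E\big[\mathcal W^{(j)}(0)^2+\mathcal W^{(j)}(Z)^2\mid\mathcal G\big].
\]
Given $\mathcal G$, each $\mathcal W^{(j)}(0)$ and $\mathcal W^{(j)}(Z)$ is a polynomial of degree at most two in $U$. By (R2), its conditional $L^r$ norm is at most $C_r\varpi$. By Taylor's formula around $Z$,
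\begin{equation}\label{eq:envelope}
\varpi^2\le C\,\E[\Xi^2\mid\mathcal G],\qquad \Xi=|W|+(1+|Z|)|B\xi|+(1+Z^2)\|B\|_F ,
\end{equation}
and $\E\Xi^2\le C\delta$ by (\ref{eq:moments}).

If $\omega$ is below a small constant, the set $\{z:z^2\le s^2+\mathcal W(z)\}$ is an interval with right endpoint
\[
s+\frac{\mathcal W(s)}{2s}+\frac{\mathcal W(s)\mathcal W'(s)}{4s^2}-\frac{\mathcal W(s)^2}{8s^3}+O(\omega^3).
\]
Minus the left endpoint has the same expansion with $\mathcal W(-z)$ in place of $\mathcal W(z)$. Put $h_k(z)=f(z)\mathcal W(z)^k+f(-z)\mathcal W(-z)^k$. A Taylor expansion of the conditional distribution function at $\pm s$ gives
\begin{multline}\label{eq:taylor}
\Prob(Z^2\le\xi'B\xi\mid\mathcal H)=\int_{-s}^sf+\frac{h_1(s)}{2s}+\frac{sh_2'(s)-h_2(s)}{8s^3}\\
+O\Big(\Big(1+\sum_{j=0}^2\sup|f^{(j)}|\Big)\min(\omega^2,\omega^3)\Big).
\end{multline}
This also holds when $\omega$ exceeds the small constant, because every term is then bounded by the remainder. By (\ref{eq:density}), (\ref{eq:scores}), Cauchy--Schwarz and (R2), the expectation of the remainder on $\mathcal E$ is at most $C\mathfrak r$, where
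\[
\mathfrak r=\E[\one_{\mathcal E}\min(\varpi^2,\varpi^3)]\le C\delta .
\]

\textbf{Step 3: high frequencies.} For $k=0,1,2$, let $\psi_k(t)=\E[\one_{\mathcal E}W^ke^{itZ}]$. By the Leibniz rule, (\ref{eq:scores}) and (R2), for $j\le5$,
\[
\E\Big[\one_{\mathcal E}\int|(f\mathcal W^k)^{(j)}|\Big]\le C\,\E[\one_{\mathcal E}\varpi^k]\le C\delta^{k/2}.
\]
We integrate by parts five times. The Fourier transform of $\one_{\mathcal E}f\mathcal W^k$ then has expected modulus at most $C\delta^{k/2}(1+|t|)^{-5}$. In particular,
\begin{equation}\label{eq:decay}
|\psi_k(t)|\le C\delta^{k/2}(1+|t|)^{-5}.
\end{equation}
We may therefore apply Fourier inversion in (\ref{eq:taylor}) and take expectations inside the integrals. Let $T=\delta^{-1/4}$. By (\ref{eq:decay}), the range $|t|>T$ contributes $O(\delta^{5/4})$. Using also (\ref{eq:hoeffding}),
\begin{multline}\label{eq:fourier}
\Prob(Z^2\le\xi'B\xi)=\frac1\pi\int_{-T}^T\Big[\frac{\sin st}{t}\re\psi_0+\frac{\cos st}{2s}\re\psi_1\\
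-\frac{st\sin st+\cos st}{8s^3}\re\psi_2\Big]dt+O(\delta^{5/4}+\mathfrak r).
\end{multline}
The term with $\psi_2$ is $O(\delta)$ by (\ref{eq:decay}). By (\ref{eq:hoeffding}) and Cauchy--Schwarz, removing $\one_{\mathcal E}$ from $\psi_0$ and $\psi_1$ changes (\ref{eq:fourier}) by $O(\delta^2)$.

\textbf{Step 4: low frequencies.} Let $|t|\le T$, so that $|t||w_g|\le1$. Put $\chi_g=\E e^{itZ_g}$ and $\chi=\prod_g\chi_g$. Then $|\chi_g-1|\le t^2|w_g|^2/2\le1/2$ and
\[
\log\chi_g=-t^2|w_g|^2/2-it^3\E Z_g^3/6+O(t^4|w_g|^4).
\]
Since $t^4\delta\le1$ and $k_3=\sum_g\E Z_g^3=O(\sqrt\delta)$,
\begin{equation}\label{eq:chi}
\chi=e^{-t^2/2}\big[1-it^3k_3/6+O((t^4+t^6)\delta)\big].
\end{equation}
The term of order $\sqrt\delta$ is imaginary. Thus the first term in (\ref{eq:fourier}) equals $1-\Psi(s^2)+O(\delta)$.

Let $B^\circ$ be $B$ with its diagonal blocks set to zero. By independence,
\begin{equation}\label{eq:product}
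\E[We^{itZ}]=\chi\cdot\Big(\sum_g\theta_g+\mu'B^\circ\mu\Big),\qquad
\theta_g=\frac{\E[Q_ge^{itZ_g}]}{\chi_g},\quad \mu_g=\frac{\E[\xi_ge^{itZ_g}]}{\chi_g},
\end{equation}
where the prime denotes transposition without conjugation. Expanding the exponential and using (A2),
\[
\theta_g=it\,\E[Q_gZ_g]+O(t^2\|B_{gg}\|_*|w_g|^2),\qquad |\mu_g-itw_g|\le Ct^2|w_g|^2 .
\]
The second bound is obtained by taking inner products with unit vectors, so it does not depend on the dimension of $\xi_g$. It gives $|\mu-itw|\le Ct^2\sqrt\delta$. We also have $\|B^\circ\|\le\sqrt\delta$ and $|w'B^\circ w-w'Bw|\le\sum_g\|B_{gg}\|_*|w_g|^2\le\delta$. Therefore
\[
\sum_g\theta_g+\mu'B^\circ\mu=it\gamma-t^2w'Bw+O((1+t^4)\delta),
\]
where $\gamma=\sum_g\E[Q_gZ_g]$ is real and $O(\sqrt\delta)$. Multiplying by (\ref{eq:chi}),
\begin{equation}\label{eq:realpart}
|\re\E[We^{itZ}]|\le Ce^{-t^2/2}(1+|t|)^{10}(\delta+|w'Bw|).
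\end{equation}
This bounds the second term in (\ref{eq:fourier}) and completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}

\textbf{Bounds for both types of residuals.} Let $P=H$ for unrestricted residuals and $P=H-aa'$ for restricted residuals. The tests are scale invariant, so we may set $v=1$. Let $L$ be block diagonal with blocks $L_g$, so that $\|L\|^2\le\kappa$, and put $w=L'a$. Let $A$ be the $n\times G$ block-diagonal matrix with blocks $a_g$. Then $a'\epsilon=w'\xi$ and $\widehat V=\xi'B\xi$, where
\[
B=(N_1-N_2)(N_1-N_2)',\qquad N_1=L'A,\qquad N_2=L'PA .
\]
The matrix $N_1$ is block diagonal with blocks $w_g$. By (\ref{eq:order}) and $\|PA\|_F^2\le\|HA\|_F^2=\ell$,
\[
q=\sum_g|w_g|^4\le\kappa^2\ell,\qquad \|N_1\|\le C\ell^{1/4},\qquad \|N_2\|_F^2\le\kappa\ell .
\]
Now $[N_1N_1']^2=2q$ and $[N_2N_2']\le\sqrt2\,\|N_2\|_F^2$. The diagonal blocks of $N_1N_2'$ have rank at most one, so $[N_1N_2']\le\sqrt2\,\|N_1\|\|N_2\|_F$. It follows that
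\begin{equation}\label{eq:design}
[B-N_1N_1']\le C\ell^{3/4},\qquad [B]^2\le C\ell,\qquad 0\le w'Bw\le2q+2\|N_2\|_F^2\le C\ell .
\end{equation}
Further, $m=\tr B=1-2\tr(N_1'N_2)+\|N_2\|_F^2$, and $\tr(N_1'N_2)=\sum_ga_g'\Sigma_{gg}P_{gg}a_g$. Replacing $P$ by $H$ changes this sum by at most $\kappa\sum_g|a_g|^4$. Restoring the scale,
\begin{equation}\label{eq:bias}
1-m=\frac2v\sum_ga_g'\Sigma_{gg}H_{gg}a_g+O(\ell).
\end{equation}
In particular, $|1-m|\le C\Lambda\le C\sqrt\ell$, and $|1-m|\le C\ell$ under $\Phi$.

Apply Lemmas \ref{lem:first} and \ref{lem:second} to the matrix $c^2B$, with $\delta=C\ell$. We obtain
\begin{equation}\label{eq:master}
|\Gamma(F)-\alpha|\le C\sqrt\ell\ \ \text{on }\F,\qquad |\Gamma(F)-\Psi(c^2m)|\le C\ell\ \ \text{on }\F_s .
\end{equation}
Lemma \ref{lem:second} requires $m\in[1/2,2]$. This holds when $\ell$ is below a constant, and otherwise (\ref{eq:master}) is trivial. Since $|\Psi(c^2m)-\alpha|\le C|1-m|$ for all $m\ge0$, both types of residuals satisfy
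\begin{equation}\label{eq:upper}
|\Gamma(\Phi)-\alpha|\le C\ell,\qquad D(\F_s)\le C\Lambda,\qquad D(\F)\le C\sqrt\ell .
\end{equation}

\textbf{Lower bounds.} Now let $P=H$. The function $\Psi$ is convex on $[0,\infty)$, and $\Psi'(c^2)=-\phi(c)/c$. Hence
\begin{equation}\label{eq:tangent}
\Psi(c^2x)\ge\alpha+c\phi(c)(1-x),\qquad x\ge0 .
\end{equation}
Under $\Phi$, the numerator $a'\epsilon$ is independent of $\widehat V$, and $\E\widehat V=1-\ell$. Therefore $\Gamma(\Phi)=\E\Psi(c^2\widehat V)\ge\alpha+c\phi(c)\ell$. This completes (i).

For each $g$, choose a symmetric orthogonal matrix $S_g$ with $a_g'S_gH_{gg}a_g=|a_g||H_{gg}a_g|$. A reflection or the identity will do. Let $\eta=(\kappa-1)/(\kappa+1)$, and let $F$ be normal with $\Sigma_{gg}=I+\eta S_g$. Then $F\in\F_s$ and $v\le2$. By (\ref{eq:bias}), $1-m\ge\eta\Lambda-C\ell$. By (\ref{eq:master}), (\ref{eq:tangent}) and (i),
\[
c\phi(c)\eta\Lambda\le\Gamma(F)-\alpha+C\ell\le\Gamma(F)-\alpha+C\Delta .
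\]
Thus the test over-rejects by at least $\Lambda/C$ under $F$ or under $\Phi$. This completes (ii).

Parts (iii) and (iv) follow from (i), (\ref{eq:upper}) and $\Phi\in\F_s$. The lower bound in (ii) used only normal errors, so the second design in Section \ref{sec:scenarios} shows that the exponent $1/2$ is sharp.\ \rule{0.5em}{0.5em}

\subsection{Proof of Proposition \ref{prop:expansion}}\label{app:expansion}

We evaluate (\ref{eq:fourier}) for the matrix $c^2B$ of Appendix \ref{app:main}, with $\delta=C\ell$. By Proposition \ref{prop:main}(i), $\delta$ has the same order as $\Delta$. Here $s^2=c^2m\to c^2$ and $w'Bw=\vartheta$. Each of $q$, $\vartheta$, $k_4$ and $k_3^2$ is $O(\delta)$. Constants may now depend on the bound on fifth moments.

Let $W_d=c^2\sum_g(Z_g^2-|w_g|^2)$. By (\ref{eq:design}) and (\ref{eq:moments}), $\|W-W_d\|_2=O(\delta^{3/4})$. The Marcinkiewicz--Zygmund and Minkowski inequalities give $\|W_d\|_{5/2}=O(\sqrt\delta)$, $\|Z\|_5=O(1)$, and $\||B\xi|\|_5=O(\sqrt\delta)$. Hence $\Xi^2/\delta$ is uniformly integrable. By (\ref{eq:envelope}), so is $\one_{\mathcal E}\varpi^2/\delta$. It follows that $\mathfrak r=o(\delta)$ and $\E[\one_{\mathcal E^c}W^2]=o(\delta)$.

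Fix $t$. One more term in the expansion of $\log\chi_g$ gives
\[
\re\chi=e^{-t^2/2}\big[1+k_4t^4/24-k_3^2t^6/72\big]+o(\delta).
\]
Similarly, by H\"older's inequality,
\[
\theta_g=it\,\E[Q_gZ_g]-t^2\E[Q_gZ_g^2]/2+O(\|B_{gg}\|_*|w_g|^3),
\]
and the remainders sum to $O(\delta^{5/4})$. The first bound in (\ref{eq:design}) yields
\[
\sum_g\E[Q_gZ_g]=c^2k_3+O(\delta^{3/4}),\qquad \sum_g\E[Q_gZ_g^2]=c^2(k_4+2q)+O(\delta^{5/4}).
\]
It also yields $\|B^\circ\|=O(\delta^{3/4})$ and $\mu'B^\circ\mu=-t^2(\vartheta-q)+O(\delta^{5/4})$. By (\ref{eq:product}) and (\ref{eq:chi}),
\[
\re\E[We^{itZ}]=c^2e^{-t^2/2}\big[k_3^2t^4/6-(k_4/2+\vartheta)t^2\big]+o(\delta).
\]
Next, expand the square in $\E[W_d^2e^{itZ}]$. The diagonal terms give $c^4\chi\cdot(k_4+2q)+O(\sum_g|w_g|^5)$. For the other terms, we use
\[
\E[(Z_g^2-|w_g|^2)e^{itZ_g}]/\chi_g=it\,\E Z_g^3+O(|w_g|^4).
\]
They give $-c^4\chi\, t^2k_3^2+o(\delta)$. Therefore
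\[
\psi_2(t)=c^4e^{-t^2/2}\big[k_4+2q-k_3^2t^2\big]+o(\delta).
\]

The bounds (\ref{eq:chi}), (\ref{eq:realpart}) and (\ref{eq:decay}) allow us to integrate these three expansions in (\ref{eq:fourier}) by dominated convergence. The function $(it)^je^{-t^2/2}$ is the Fourier transform of $\He_j\phi$, where $\He_j$ is the $j$th Hermite polynomial. Evaluating these polynomials at $c$, we find that $\Psi(c^2m)-\Gamma(F)$ equals, up to $o(\delta)$, $\phi(c)$ times
\begin{multline*}
-\frac{k_4\He_3}{12}-\frac{k_3^2\He_5}{36}+c\Big[\frac{k_3^2\He_4}6+\Big(\frac{k_4}2+\vartheta\Big)\He_2\Big]\\
-\frac{c^2}4\big[(k_4+2q)c+k_3^2\He_3\big]-\frac c4\big[k_4+2q+k_3^2\He_2\big].
\end{multline*}
Collecting terms gives (\ref{eq:expansion}).

For (\ref{eq:multiplier}), let $q_0=\sum_ia_i^4\in[0,\ell]$. With singleton clusters, $|1-m|=O(\ell)$ and $1-m\le2\tr(N_1'N_2)\le2\kappa\ell$. Also, $\vartheta\ge0$, $k_4\ge-2q$, $k_3^2\le S^2q$, and $q\le\kappa^2q_0$. At $\alpha=0.05$, applying (\ref{eq:expansion}) to $F$ and to $\Phi$ gives
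\[
\frac{\Gamma(F)-\alpha}{c\phi(c)}\le2\kappa\ell+(2.71+2.16S^2)\kappa^2q_0+o(\ell),\qquad
\frac{\Delta}{c\phi(c)}\ge\ell+2.42\,q_0+o(\ell).
\]
Both leading terms are affine in $q_0$. Comparing them at $q_0=0$ and at $q_0=\ell$ gives (\ref{eq:multiplier}).\ \rule{0.5em}{0.5em}

\subsection{Proof of Proposition \ref{prop:general}}\label{app:general}

\textbf{Step 1: what disagreement measures.} Let $\xi\sim N(0,I)$, let $w$ be a unit vector, and let $M$ be symmetric. Suppose that $\one\{\xi'M\xi>0\}$ and $\one\{Z^2>c^2\}$ differ with probability $\varrho$. We claim that, if $\varrho$ is below a constant that depends only on $\alpha$, then $w'Mw>0$, and $B=ww'-M/(w'Mw)$ satisfies
\begin{equation}\label{eq:rigid}
|\tr B-c^2|+\|B\|_F\le C\varrho .
\end{equation}
Write $\xi'M\xi=(w'Mw)Z^2+2P_1Z+P_2$, where $P_1$ and $P_2$ are linear and quadratic forms in $\xi^\perp=\xi-Zw$. Condition on $\xi^\perp$. If $w'Mw\le0$, the values of $Z$ for which $\xi'M\xi>0$ form an interval. Such an interval misses one tail or contains $[-c,c]$, so $\varrho\ge\min(\alpha/2,1-\alpha)$. We may thus rescale so that $w'Mw=1$.

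The conditional acceptance set is now empty or an interval $[z_-,z_+]$. If it does not meet $[-c,c]$, the conditional probability of disagreement is at least $1-\alpha$. Otherwise, it is at least $\min(1,|z_+-c|+|z_-+c|)/C$. Since $P_1=-(z_++z_-)/2$ and $P_2=z_+z_-$, in both cases it is at least $\min(1,|P_1|+|P_2+c^2|)/C$. By (R2) and the Paley--Zygmund inequality,
\[
C\varrho\ge\min(1,\|P_1\|_2+\|P_2+c^2\|_2).
\]
Finally, $(\tr B-c^2)^2+2\|B\|_F^2=\|\xi'B\xi-c^2\|_2^2=4\|P_1\|_2^2+\|P_2+c^2\|_2^2$. This proves (\ref{eq:rigid}).

\textbf{Step 2: what the derivative measures.} Let $J=\E_\Phi[\mathcal R(\epsilon)(\epsilon\epsilon'-I)]$. The matrix $aa'-B_0$ has at most one positive eigenvalue. If it has none, then $J=0$. Otherwise, in the coordinates of an orthonormal eigenbasis,
\[
\mathcal R=\one\{x_0^2>Q\},\qquad Q=\sum_{j\ge1}\nu_jx_j^2,\qquad \nu_j\ge0 .
\]
By sign symmetry, $J$ is diagonal in this basis. Weighting the $\chi_1^2$ law by its argument gives the $\chi^2_3$ law. Hence, with an independent $E\sim\chi_2^2$,
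\begin{equation}\label{eq:sizebias}
J_{jj}=\E[\Psi(Q+\nu_jE)-\Psi(Q)]\le0,\qquad j\ge1 .
\end{equation}
Since $\mathcal R$ is independent of $|\epsilon|$, we have $\tr J=0$. Thus $\|J\|_*=2J_{00}\le4$. For any matrix, the norms $\|\cdot\|_*$ of the diagonal blocks sum to at most that of the matrix, so $\zeta\le4$. All claims of the proposition are therefore trivial if $\rho$ exceeds a constant. We assume from now on that $\rho$ is small.

By Step 1, $\mathcal R=\one\{\epsilon'(aa'-B)\epsilon>0\}$, where $|\tr B-c^2|+\|B\|_F\le C\rho$. The top eigenvalue of $aa'-B$ is $\lambda=1+O(\rho)$, and it has a unit eigenvector $\tilde a=a+O(\rho)$. Write $aa'-B=\lambda(\tilde a\tilde a'-\tilde B)$, so that $Q=\epsilon'\tilde B\epsilon$. Then
\[
\sum_j\nu_j=c^2+O(\rho),\qquad \Big(\sum_j\nu_j^2\Big)^{1/2}=O(\rho),\qquad \|B-\tilde B\|_*=O(\rho).
\]
The last bound uses $B-\tilde B=aa'-\lambda\tilde a\tilde a'+(\lambda-1)\tilde B$. In particular, $\|Q-c^2\|_2=O(\rho)$. With $\bar\nu=\max_j\nu_j$, concavity of the logarithm gives
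\[
\E Q^{-1}=\int_0^\infty\prod_j(1+2t\nu_j)^{-1/2}dt\le\int_0^\infty(1+2t\bar\nu)^{-\sum_j\nu_j/(2\bar\nu)}dt=\frac1{\sum_j\nu_j-2\bar\nu}\le C .
\]
For $x>0$, we have $|\Psi'(x)-\Psi'(c^2)|\le C|x-c^2|(1+x^{-1/2})$. By (\ref{eq:sizebias}) and Cauchy--Schwarz, $J_{jj}=-k\nu_j+O(\rho\nu_j)$, where $k=2\phi(c)/c$. Since $\tr J=0$, also $J_{00}=kc^2+O(\rho)$. Combining these facts,
\[
\|J-k(c^2aa'-B)\|_*\le C\rho .
\]
Put $b_g=\|B_{gg}-c^2a_ga_g'\|_*$ and $b=\sum_gb_g$. Taking diagonal blocks,
\begin{equation}\label{eq:zeta}
|\zeta-kb|\le C\rho .
\end{equation}

\textbf{Step 3: upper bounds.} We have $c^2|a_g|^2\le\|B_{gg}\|_F+b_g$ and $\|B_{gg}\|_*\le c^2|a_g|^2+b_g$. Hence $\sum_g|a_g|^4+[B]^2\le C(\rho+b)^2$. Let $F\in\F$ with $v=1$, and put $w=L'a$. Then $|w_g|^2\le\kappa|a_g|^2$, $[L'BL]\le\kappa[B]$, and
\[
|\tr(L'BL)-c^2|=\Big|\sum_g\tr\big((B_{gg}-c^2a_ga_g')\Sigma_{gg}\big)\Big|\le\kappa b .
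\]
Both upper bounds follow from Lemma \ref{lem:first} and (\ref{eq:zeta}).

\textbf{Step 4: lower bound.} Let $\bar\rho=\sup_{F\in\F}\Prob_F(\mathcal R\ne\mathcal R^*_F)$. Then $\bar\rho\ge\rho$, and we may assume that $\bar\rho$ is small. Choose a symmetric block-diagonal $S$ with $\|S\|\le1$ and $\tr((B-c^2aa')S)=b$. With $\eta=(\kappa-1)/(\kappa+1)$, let $F$ be normal with $\Sigma=(I+\eta S)/(1+\eta a'Sa)$. Then $F\in\F$, $v=1$, and
\[
\tr(B\Sigma)-c^2=\frac{\tr B-c^2+\eta b}{1+\eta a'Sa}.
\]
Apply Step 1 to $M=ww'-L'BL$, for which $w'Mw=1+O(\rho)$. It gives
\[
1-\frac{1-\tr(B\Sigma)}{w'Mw}=c^2+O(\bar\rho),
\]
so $\tr(B\Sigma)=c^2+O(\bar\rho)$. Therefore $b\le C\bar\rho$, and (\ref{eq:zeta}) gives $\rho+\zeta\le C\bar\rho$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Proposition \ref{prop:null}}\label{app:null}

Part (ii) is (\ref{eq:upper}) for restricted residuals.

\textbf{Part (i).} Here $c<1$. Let $M_0=I-H+aa'$, $B=M_0AA'M_0$, and $q_0=\sum_g|a_g|^4$. Then $\|B\|\le1$, $a'Ba=q_0$, and $\tr B=1-\ell+q_0$. The test rejects when $\epsilon'M\epsilon>0$, where $M=aa'-c^2B$. Since
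\[
\tr M=1-c^2+c^2(\ell-q_0)>0,
\]
the matrix $M$ has exactly one positive eigenvalue $\lambda$. The others sum to $\tr M-\lambda$. Diagonalizing and applying Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Gamma^0_\alpha(\Phi)\ge\Psi(1-\tr M/\lambda).
\end{equation}

Write the top unit eigenvector as $x=ta+z$, with $z\perp a$. Then $1-\lambda=|z|^2+c^2x'Bx$. By the triangle and Cauchy--Schwarz inequalities,
\[
t^2q_0\le\big(\sqrt{x'Bx}+|z|\big)^2\le(1+c^{-2})(1-\lambda).
\]
Also, $|z|^2q_0\le1-\lambda$. Adding the two bounds gives $\lambda\le1-c^2q_0/3$. Since $q_0\le\ell$,
\[
\frac{\tr M}\lambda\ge\tr M+\frac{c^2(1-c^2)q_0}3\ge1-c^2+\frac{c^2(1-c^2)\ell}3 .
\]
The claim follows from (\ref{eq:jensen}) and (\ref{eq:tangent}).

\textbf{Part (iii).} Here $c>1$. Take one observation, labeled $0$, and $N\ge2$ pairs of observations, with a dummy for each pair. The regressor of interest equals $\cos\theta$ on observation $0$ and $(1,-1)\sin\theta/\sqrt{2N}$ on each pair. With $d_j=(\epsilon_{j1}-\epsilon_{j2})/\sqrt2$, the test rejects when
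\[
\Big(\epsilon_0\cos\theta+\frac{\sin\theta}{\sqrt N}\sum_jd_j\Big)^2>c^2\Big(\epsilon_0^2\cos^2\theta+\frac{\sin^2\theta}{2N}\sum_jd_j^2\Big).
\]
At $\theta=0$, it never rejects. At $\theta=\pi/2$, its rejection probability under $\Phi$ tends to $\Psi(c^2/2)>\alpha$ as $N\to\infty$. Fix a large $N$. The difference between the two sides is a nonzero quadratic form for every $\theta$, so $\Gamma_\alpha^0(\Phi)$ is continuous in $\theta$. Hence it equals $\alpha$ for some $\theta\in(0,\pi/2)$.

In this design, change the variance of $\epsilon_0$ and keep the errors normal. The rejection probability is real analytic in this variance. It tends to zero as the variance grows, because $c>1$ and $\cos\theta\ne0$. It is therefore not constant on any neighborhood of one. Since $\kappa>1$, variances close to one give distributions in $\F_s$, and so $D^0_\alpha(\F_s)>0$.\ \rule{0.5em}{0.5em}

\end{document}
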